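\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand\vx{{\vec x}}
\begin{document}

\begin{center}
{\Large\bf Big Crunch Duals of Gauge Theories on Flat Space\\[4pt] with Arbitrary Power Law Couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The known Type IIB cosmologies dual to ${\cal N}=4$ Yang-Mills theory on flat space, with a coupling that vanishes at a spacelike singularity, have $g_{YM}^2\sim|t|^{\sqrt3}$. We construct such backgrounds for every exponent $p>0$. We first find self-similar solutions with $g_{YM}^2\propto|t|^p$, which include analytic couplings, and give their Kasner exponents in closed form. We then construct, for each $p$, a family containing a free function. These solutions are exactly $AdS_5\times S^5$ at early times, the string coupling is bounded everywhere, and it vanishes on a spacelike singularity that meets the boundary at $t=0$. No small parameter is used. The holographic energy density has the leading behavior $N^2p^2(p^2-3)\ln(\mu|t|)/64\pi^2t^4$, so $p=\sqrt3$ is the one exponent for which the logarithm is absent.
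\end{abstract}

\section{Introduction}

Das, Michelson, Narayan and Trivedi \cite{dmnt} found deformations of $AdS_5\times S^5$ with null and spacelike singularities; for the null case see also \cite{chuho}. The boundary value $\varphi$ of the dilaton $\Phi$ sets the coupling of the dual theory, $g_{YM}^2=e^\varphi$. Awad, Das, Narayan and Trivedi \cite{adnt} showed that for several of these backgrounds the boundary can be chosen flat, so that the coupling is the only source. They also computed the energy momentum tensors. Their simplest example with a spacelike singularity is the Kasner solution
\begin{equation}
ds^2=\frac1{\zeta^2}\left[d\zeta^2-d\sigma^2+|\sigma|^{2/3}d\vx^2\right],\qquad e^\Phi=|\sigma|^{2/\sqrt3}.
\label{kasner}
\end{equation}
The flat boundary time is $|t|=\frac32|\sigma|^{2/3}$, so $e^\varphi\propto|t|^{\sqrt3}$. They also found an open FRW solution whose coupling is bounded. In Minkowski coordinates $(\eta,R)$ it is
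\begin{equation}
e^\varphi=g_s\left|\frac{\eta^2-R^2-1}{\eta^2-R^2+1}\right|^{\sqrt3}.
\label{frw}
\end{equation}

These examples have several drawbacks. Both couplings vanish with the same irrational power, so neither is analytic. Unlike the null solutions, they contain no free function. The source is never switched off at a finite time, and at every finite time there is a curvature singularity at infinite depth in the bulk.

The gauge theory with $e^\varphi=|t|^p$ was studied for general $p$ in \cite{adnnt}. It was remarked there that bulk duals should exist for $p\neq\sqrt3$ but were not known. We are not aware of a later construction. A power law ansatz in the bulk gives back $p=\sqrt3$ \cite{bnp}, and the solutions of \cite{adgot,bm} are expansions in the rate or amplitude of the source. Other AdS crunches use modified boundary conditions or a curved boundary \cite{other}.

In this paper we construct the missing backgrounds. In Section 3 we find a self-similar solution with $e^\varphi\propto|t|^p$ for each $p>0$. Our main result, in Sections 4 and 5, concerns solutions which start from the vacuum. Let $P(v)$ be any smooth nondecreasing function with
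\begin{equation}
P=0\ \ (v\le0),\qquad P>0\ \ (v>0),\qquad P=p\ \ (v\ge v_1).
\label{adm}
\end{equation}
We show that there is a smooth solution with the following properties.
\begin{enumerate}
\item[(i)] It is exactly Poincar\'e $AdS_5\times S^5$, with $e^\Phi=g_s$, before an ingoing null surface which leaves the boundary at a time $t_0<0$.
\item[(ii)] The boundary is the half $t<0$ of Minkowski space. The coupling is smooth and nonincreasing, and $e^\varphi={\rm const}\cdot|t|^p\,(1+O(|t|))$ as $t\to0$.
\item[(iii)] In the region visible from the boundary, the Einstein frame Ricci and Kretschmann scalars are uniformly bounded.
\item[(iv)] $e^\Phi\le g_s$ everywhere. There is a spacelike curvature singularity on which $e^\Phi\to0$, and it meets the boundary at $t=0$. Every causal curve that is behind the event horizon, after the null surface in (i), ends on it.
\item[(v)] As $t\to0$ the energy density is
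\begin{equation}
\varepsilon=\frac{N^2}{64\pi^2t^4}\left[p^2(p^2-3)\ln(\mu|t|)+c(p)+o(1)\right],
\label{main}
\end{equation}
where $\mu$ is the renormalization scale and $c(p)$ is independent of the shape of $P$.
\end{enumerate}
The function $P$ equals $-d\Phi/d\ln r$ along the event horizon, where $r$ is the area radius. Different functions therefore give different solutions.

The idea is to prescribe the dilaton on the horizon and to solve outwards for the coupling. In this direction the equations obey a maximum principle, which allows large data. The price is that the coupling is an output. We do not show that every profile $\varphi(t)$ occurs.

Several ingredients are borrowed. The null coordinates and the mass function argument are standard \cite{chr,cy}. Self-similarity combined with a shift of the scalar was used for spherical collapse by Christodoulou and by Brady \cite{css}, whose setting is formally related to ours by the map of \cite{ricciflat}. Data on the past cone of a singular point were used to reach a self-similar regime in \cite{rsr}. The outward problem resembles the expanding problem with positive cosmological constant \cite{ds}, and we use a red-shift estimate in the spirit of \cite{dr}.

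\section{Dilaton cosmologies in horizon coordinates}

\subsection{Field equations}

We set $R_{AdS}=1$ and suppress the $S^5$ and the five-form, which are undeformed. The Einstein frame equations are
\begin{equation}
R_{ab}=-4g_{ab}+\tfrac12\partial_a\Phi\,\partial_b\Phi,\qquad\nabla^2\Phi=0 .
\end{equation}
We take $w>0$, $\alpha$ and $\Phi$ to be functions of $(v,\xi)$, with
\begin{equation}
ds^2=4w\,dv\left[d\xi-(\alpha-1)dv\right]+r^2d\vx^2,\qquad r=e^{v+\xi}.
\label{metric}
\end{equation}
Pure $AdS_5$ is $w=\alpha=e^\xi$. A prime denotes $\partial_\xi$. The future directed radial null vectors are $-\partial_\xi$, which is ingoing, and
\[
D=\partial_v+(\alpha-1)\partial_\xi ,
\]
which is outgoing. Note that $D\ln r=\alpha$ and $[\partial_\xi,D]=\alpha'\partial_\xi$.

Put $B=\Phi'$ and $Y=-D\Phi$. The $\xi\xi$ and $ij$ Einstein equations are
\begin{equation}
w'=w\left(1+\tfrac16B^2\right),\qquad\alpha'=4w-3\alpha .
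\label{rad}
\end{equation}
The dilaton equation has the two forms
\begin{equation}
Y'=\tfrac32(\alpha B-Y),\qquad DB=\tfrac32Y-\left(4w-\tfrac32\alpha\right)B .
\label{wave}
\end{equation}
The $DD$ Einstein equation is the constraint
\begin{equation}
{\cal C}\equiv D\alpha-\alpha D\ln w-4\alpha(w-\alpha)+\tfrac16Y^2=0 .
\label{con}
\end{equation}
Using $(D\alpha)'=D(4w-3\alpha)+\alpha'^2$ and $(D\ln w)'=\frac13B\,DB+\alpha'(1+\frac16B^2)$, one finds that (\ref{rad}) and (\ref{wave}) imply ${\cal C}'=-3{\cal C}$. It is therefore enough to impose (\ref{con}) at $\xi=0$. The remaining Einstein equation follows from the Bianchi identity, since $dr\ne0$.

Define $s=1-\alpha/w$ and the mass function $m=r^4s$, so that $(\nabla r)^2=r^2-m/r^2$. Then
\begin{equation}
s'=-4s+\tfrac16(1-s)B^2,\qquad Dm=\frac{r^4Y^2}{6w}\ge0 .
\label{mass}
\end{equation}
The surfaces of constant $(v,\xi)$ are trapped where $\alpha<0$, that is, where $s>1$. With $Q=YB/w=-(\partial\Phi)^2$, the Ricci scalar is $-20-\frac12Q$, and
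\begin{equation}
R_{abcd}R^{abcd}=\left(2-6s+\tfrac12Q\right)^2+24(1+s)^2+12(1-s)^2+\tfrac16Q^2 .
\label{kret}
\end{equation}

Where $\alpha\ne0$ we also use
\[
a=\frac Y\alpha,\qquad L=\frac D\alpha,\qquad\kappa=\frac{\alpha'}\alpha=\frac{1+3s}{1-s}.
\]
In these variables (\ref{wave}) becomes symmetric:
\begin{equation}
a'=\tfrac32(B-a)-\kappa a,\qquad LB=\tfrac32(a-B)-\kappa B .
\label{sym}
\end{equation}

\subsection{Data on the horizon}

We make $\xi=0$ an outgoing null surface and impose
\begin{equation}
\alpha=1,\qquad Y=P(v),\qquad w=w_H(v)\qquad\mbox{at }\xi=0 .
\label{data}
\end{equation}
The constraint becomes
\begin{equation}
\frac{dw_H}{dv}=4w_H\left(1+\tfrac1{24}P^2-w_H\right).
\label{logistic}
\end{equation}
In all our solutions $1\le w_H\le w_p$, where $w_p\equiv1+p^2/24$.

Given a solution of (\ref{rad}), (\ref{wave}) and (\ref{data}), we recover the dilaton as $\Phi=-\int^vP\,dv+\int_0^\xi B\,d\xi$. Indeed $D\Phi$ and $-Y$ agree at $\xi=0$ and have the same $\xi$ derivative.

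For $\xi\ge0$, the equation $(w-\alpha)'=\frac16wB^2-3(w-\alpha)$ gives $m\ge0$. If $m\geq0$ on a slice of constant $v$, then $\alpha'>0$ and $\alpha'\ge\alpha$ there. Hence
\begin{equation}
\alpha\ge e^\xi\quad(\xi\ge0),\qquad\qquad\alpha\le e^\xi,\quad w\le w_pe^\xi\quad(\xi\le0).
\label{basic}
\end{equation}
Outgoing rays obey $d\xi/dv=\alpha-1$, so they move away from $\xi=0$ on both sides. Those with $\xi>0$ reach $\xi=\infty$ at finite $v$. Thus $\xi=0$ is the event horizon. We call $\xi\geq0$ the exterior and $\xi\leq0$ the interior.

\subsection{The flat boundary}

Suppose that $|B|\le Ce^{-\xi}$ in the exterior. Here and below, $C$ and $c$ denote positive constants, independent of $v$ and $\xi$. Then $w=W\Omega e^\xi$, with
\begin{equation}
W(v)=w_H\exp\int_0^\infty\tfrac16B^2d\xi,\qquad\Omega=\exp\left(-\int_\xi^\infty\tfrac16B^2d\xi\right).
\end{equation}
Both are bounded above and away from zero, and so is $1-s=\alpha/w$. Also $s$ and $\Omega-1$ are $O(e^{-2\xi})$. Define
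\begin{equation}
t=-\int_v^\infty2We^{-v}dv,\qquad z=\frac1r .
\label{time}
\end{equation}
The metric becomes
\begin{equation}
ds^2=\frac1{z^2}\left[-\Omega^2(1-s)\,dt^2-2\Omega\,dt\,dz+d\vx^2\right].
\label{flat}
\end{equation}
The boundary metric at $z=0$ is flat, and so is the induced metric on every surface of constant $z$. The limit $v\to\infty$ is $t\to0^-$. For $v\geq0$, $|t|$ is comparable to $e^{-v}$, and $\rho\equiv z/|t|$ is comparable to $e^{-\xi}$.

\section{Self-similar solutions}

Take $P=p$ and $w_H=w_p$ for all $v$, and let $w,\alpha,B$ depend only on $\xi$. The map $v\to v+\lambda$, $\vx\to e^{-\lambda}\vx$ is then an isometry which shifts $\Phi$ by $-p\lambda$. We have $Y=p-(\alpha-1)B$, and both equations (\ref{wave}) reduce to
\begin{equation}
(\alpha-1)B'=\tfrac32p-\left(4w-\tfrac32\right)B .
\label{ode}
\end{equation}
The constraint becomes
\begin{equation}
24(w-\alpha)=p^2+(1-\alpha)(B^2+2pB).
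\label{sscon}
\end{equation}

\paragraph{The horizon.} Regularity at $\xi=0$ requires $B=9p/(15+p^2)$. Use $\theta=\alpha-1$ as the independent variable. The equations for $X=(w,B)$ take the form $\theta\,dX/d\theta=F(\theta,X)$, where $F$ is analytic and vanishes at the horizon values.

The Briot-Bouquet theorem \cite{bb} states that such a system has a unique analytic solution through that point, provided $\partial F/\partial X$ has no positive integer eigenvalue there. Here the eigenvalues are $0$ and $-(15+p^2)/(6+p^2)$, so the theorem applies for every $p$.

At a zero of $B$, (\ref{ode}) would make $B$ increase away from the horizon. There can thus be no first zero on either side, and $B>0$ throughout.

\paragraph{The exterior.} Here $Y\le p$. Since $Y'=\frac32(B+p-2Y)$, we also have $Y>p/2$. Hence $B\le p/[2(\alpha-1)]$. By (\ref{basic}) the solution exists for all $\xi>0$, with $a,B=O(e^{-\xi})$. Differentiating (\ref{mass}) and (\ref{sym}) shows that all $\xi$ derivatives of $a$ and $B$ are also $O(e^{-\xi})$.

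Section 2.3 now applies with constant $W$. So $t=-2We^{-v}$, and
\begin{equation}
e^\varphi={\rm const}\cdot|t|^p
\end{equation}
exactly, on a flat boundary.

\paragraph{The interior.} While $\alpha<1$, (\ref{sscon}) gives $w-\alpha\ge p^2/24$. Then (\ref{basic}) holds, and $\alpha$ stays below 1. We can rewrite (\ref{sscon}) as
\begin{equation}
(1-\alpha)(24-B^2-2pB)=24(w_p-w)\ge0 .
\label{ssint}
\end{equation}
So $B$ is bounded, and the solution exists for all $\xi<0$.

As $\xi\to-\infty$ we have $w\to0$, so $\alpha$ becomes negative. Since $(e^{3\xi}\alpha)'=4we^{3\xi}$, the product $e^{3\xi}\alpha$ tends to a negative constant. By (\ref{ssint}), $B$ converges exponentially to
\begin{equation}
B_*=\sqrt{p^2+24}-p .
\end{equation}
Thus $w\propto r^{1+B_*^2/6}$ and $\alpha\propto-r^{-3}$ at small $r$. In particular $s\to\infty$, and $r=0$ is a curvature singularity by (\ref{kret}).

The proper time $\tau$ to the singularity obeys $d\tau=\sqrt{w/|\alpha|}\,dr/r$. We obtain a Kasner regime with $r\propto\tau^q$, $g_{vv}\propto\tau^{2q_0}$ and $e^\Phi\propto\tau^{q_\Phi}$, where
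\begin{equation}
q=\frac14\left(1+\frac p{\sqrt{p^2+24}}\right),\qquad q_0=1-3q,\qquad q_\Phi=\frac6{\sqrt{p^2+24}} .
\label{exps}
\end{equation}
These exponents run from the isotropic values $q=q_0=\frac14$ as $p\to0$ to the black brane values $q=-q_0=\frac12$ as $p\to\infty$. At $p=\sqrt3$ they are $(\frac13,0,\frac2{\sqrt3})$, as in (\ref{kasner}). That solution is self-similar and analytic across its horizon $\zeta=-\sigma$, so by uniqueness it is the $p=\sqrt3$ member of our family.

\paragraph{Bounded analytic couplings.} The coupling $|t|^p$ is unbounded in the past, but we may choose another flat conformal frame. Let $\Delta=(\eta-1)^2-R^2$, and set $t=-(\eta^2-R^2-1)/\Delta$ and $\vx=2\vec R/\Delta$. This is an inversion composed with translations and a dilatation. It maps the region $\eta<-\sqrt{1+R^2}$ into $-1<t<0$. In the new frame
\begin{equation}
e^\varphi=g_s\left(\frac{\eta^2-R^2-1}{(\eta-1)^2-R^2}\right)^p .
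\end{equation}
Like (\ref{frw}), this is bounded by $g_s$, tends to $g_s$ as $\eta\to-\infty$ at fixed $R$, and vanishes on $\eta^2-R^2=1$. For $p=2$ it is analytic and nonnegative across that surface. We do not claim that the initial state is the vacuum. That requirement is met by the solutions of the next section.

\section{Solutions which start from the vacuum}

Let $P$ obey (\ref{adm}). On an initial slice with $v<0$, set $B=0$, $w_H=1$ and $e^\Phi=g_s$. The solution is pure $AdS_5$ up to $v=0$, which is property (i). Bars will denote the self-similar solution with the same $p$. The two basic estimates used below are proved in Appendix A.

\subsection{Existence}

Work on a strip $|\xi|\le\ell$. Given $B$ on a slice, the radial equations in (\ref{rad}) and (\ref{wave}) are linear. They determine $w,\alpha,Y$, with one more $\xi$ derivative than $B$. The last equation in (\ref{wave}) then advances $B$ along outgoing rays. These rays leave the strip, so no further boundary condition is needed, and Picard iteration gives a unique smooth solution for a short time.

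Each $\xi$ derivative of $B$ obeys a linear transport equation whose coefficients are controlled by lower derivatives. The solution therefore continues as long as $B$ is bounded and the rays keep leaving the strip. The second condition persists. Every outgoing ray traces back to the AdS region, so $m\ge0$ by (\ref{mass}), and (\ref{basic}) holds.

In the exterior we have $\kappa\ge1$ and $0\le L\xi\le1$. Hence $\Psi=pe^{-\xi}$ satisfies $\Psi'+\kappa\Psi\ge0$ and $L\Psi+\kappa\Psi\ge0$. The comparison principle of Appendix A.1, applied to (\ref{sym}), gives
\begin{equation}
0\le a,\ B\le p\,e^{-\xi}\qquad(\xi\ge0).
\label{ext}
\end{equation}

In the interior,
\[
\alpha=e^{-3\xi}\Big(1-4\int_\xi^0we^{3\xi}d\xi\Big),
\]
so $|\alpha|\le w_pe^{3\ell}$ independently of $B$. Integrating the equation for $Y$ gives $|Y|\le C_\ell\,(p+\int_\xi^0|B|\,d\xi)$. The red-shift estimate of Appendix A.2, with $h=B$, then bounds $B$ on $-\ell\le\xi\le0$, uniformly in $v$.

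Since $\ell$ is arbitrary, the solution exists for all $v$ and $\xi$. Property (iii) follows from (\ref{kret}), because $0\le s<1$ and $0\le Q=(1-s)aB\le p^2$ in the exterior.

\subsection{The boundary coupling}

By (\ref{ext}), Section 2.3 applies and the boundary is flat. We show in Appendices B and C that, for $v\ge0$ and $\xi\ge0$,
\begin{align}
|(t\partial_t)^na|+|(t\partial_t)^nB|&\le C_n\,\rho\qquad\mbox{for all }n\ge0,\label{reg}\\
|a-\bar a|+|B-\bar B|&\le Ce^{-v-\xi}.\label{conv}
\end{align}
Here $\partial_t$ is taken at fixed $z$. From the definitions of $a$ and $B$,
\begin{equation}
\partial_t\Phi=-\frac{\Omega(1-s)(a+B)}{2z}.
\label{phit}
\end{equation}
So $\varphi(t)$ is smooth and nonincreasing, and $(t\partial_t)^n\varphi$ is bounded for each $n\geq1$.

For $v\ge v_1$, (\ref{logistic}) gives $w_H-w_p=O(e^{-4v})$. Together with (\ref{conv}) this yields
\[
W=\bar W+O(e^{-v}),\qquad\varphi=-pv+{\rm const}+O(e^{-v}).
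\]
By (\ref{time}), $|t|=2\bar We^{-v}(1+O(e^{-v}))$, and therefore
\begin{equation}
\varphi=p\ln|t|+{\rm const}+O(|t|).
\label{phiasym}
\end{equation}
This proves (ii).

The error term in (\ref{phiasym}) has bounded derivatives of all orders in $\ln|t|$. By the Landau-Kolmogorov interpolation inequality on unit intervals of $\ln|t|$, each of these derivatives is $O(|t|^{1/2})$. In particular, for even integer $p$ the coupling extends by reflection to a $C^p$ function across $t=0$.

\subsection{The coupling behind the horizon}

The comparison principle is not available between the event horizon and the trapped region. We use the monotonicity of $P$ instead, and show that
\begin{equation}
B\ge0,\qquad Y\ge\tfrac1{10}P(v)\,e^{-3\xi/2}\qquad(\xi\le0).
\label{pos}
\end{equation}

Put $y=e^{3\xi/2}Y$ and $b=e^{3\xi/2}B$. Equations (\ref{wave}) become
\begin{equation}
y'=\tfrac32\alpha b,\qquad\partial_vb+\left[(\alpha-1)b\right]'=\tfrac32(y-b).
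\label{yb}
\end{equation}
Keep the metric fixed and regard this as a linear system on $-\ell\le\xi\le0$, with $b=0$ at $v=0$. Replace the horizon value of $y$ by $P_\epsilon=P+\epsilon$, where $\epsilon>0$. Then $y=\epsilon$ at $v=0$.

Suppose $y\ge0$ for all $v\le v_*$. Integrating along outgoing rays gives $b\ge0$ there. Since $\alpha$ increases with $\xi$, the minimum of $y$ on the slice $v_*$ is attained at a point $\xi_*$ where $\alpha\ge0$.

Let $\xi=\gamma(v)$ be the outgoing ray through this point. If $m>r^4$ somewhere on an outgoing ray, this remains true afterwards, because $r$ decreases and $m$ does not. Hence $\alpha\ge0$ on $\gamma$ for $v\le v_*$. It follows that $0\le\alpha\le e^\xi$ between $\gamma$ and the horizon.

Now set
\[
J(v)=\int_{\gamma(v)}^0e^\xi b\,d\xi .
\]
Both endpoints move with velocity $\alpha-1$, so they contribute no flux. We use (\ref{yb}) and then integrate $e^\xi y$ by parts:
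\begin{align}
\frac{dJ}{dv}&=\int_\gamma^0e^\xi\left[(\alpha-1)b+\tfrac32(y-b)\right]d\xi\nonumber\\
&=\tfrac32P_\epsilon-\tfrac32e^\gamma y(v,\gamma)-\tfrac52J-\tfrac54\int_\gamma^0e^\xi\alpha b\,d\xi\ \le\ \tfrac32P_\epsilon-\tfrac52J .
\end{align}
Since $J(0)=0$ and $P$ is nondecreasing, $J\le\frac35P_\epsilon$. Therefore
\begin{equation}
y(v_*,\xi_*)=P_\epsilon-\tfrac32\int_{\xi_*}^0\alpha b\,d\xi\ \ge\ P_\epsilon-\tfrac32J\ \ge\ \tfrac1{10}P_\epsilon .
\end{equation}
So $y$ never reaches zero, and this bound holds for every $v_*$. Letting $\epsilon\to0$ proves (\ref{pos}).

By (\ref{ext}) and (\ref{pos}), $Y$ and $B$ are nonnegative everywhere. The dilaton is thus nonincreasing along every future directed causal curve, and $e^\Phi\le g_s$.

\subsection{The singularity}

Inserting (\ref{pos}) and (\ref{basic}) into (\ref{mass}) gives, throughout the interior,
\begin{equation}
m\ge\frac1{600\,w_p}\int_0^ve^{4v}P^2\,dv .
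\end{equation}
Fix $v_0>0$. The constants in this subsection may depend on $v_0$. For $v\ge v_0$ we have $s\ge ce^{-4\xi}$. By (\ref{kret}), the curvature diverges as $r\to0$.

Choose $\xi_1<0$ such that $s\ge2$ for $\xi\le\xi_1$. The uniform bound on $B$ keeps $w(v,\xi_1)$ away from zero, so $\alpha(v,\xi_1)\le-c$. Moreover $0<(e^{3\xi}\alpha)'\le4w_pe^{4\xi}$. Hence
\begin{equation}
e^{3\xi}\alpha\le-c\quad(\xi\le\xi_1),\qquad e^{3\xi}\alpha\to-M(v)<0\quad(\xi\to-\infty),
\label{trap}
\end{equation}
and the limit is uniform in $v$.

With $\chi=\frac13e^{3\xi}$, the $(v,\xi)$ part of the metric is conformal to $dv\,[d\chi+e^{3\xi}(1-\alpha)dv]$. This extends continuously to $\chi=0$ as $dv\,(d\chi+Mdv)$. The singularity is therefore spacelike.

Along a future directed causal curve, $dv\ge0$ and $d\xi\le(\alpha-1)dv$. Consider an inextendible curve through a point with $\xi<0$ and $v\ge v_0$. By (\ref{basic}) it enters the region $\xi\le\xi_1$. There $d\chi\le-c\,dv$, so it reaches $r=0$ at finite $v$.

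In particular, every outgoing ray in the interior ends on the singularity. Rays which start closer and closer to the horizon survive to arbitrarily large $v$. In the conformal diagram the singularity therefore ends where the horizon does, at the boundary point $t=0$.

It remains to find the dilaton near $r=0$. In the trapped region put $A=-a$, which is positive. Equations (\ref{sym}) become
\begin{equation}
-A'=\tfrac32(B-A)-\frac{4A}{s-1},\qquad-LB=\tfrac32(A-B)-\frac{4B}{s-1},
\end{equation}
where $4/(s-1)\le Ce^{4\xi}$ and $L\xi\geq1$. By (\ref{trap}), the past of a point with $\xi<\xi_1$ meets the surface $\xi=\xi_1$ in a range of $v$ of length at most $Ce^{3\xi_1}$. For a point with $v\ge2v_0$ we lower $\xi_1$, if necessary, so that this range lies in $v\ge v_0$.

Let $\beta_-$ and $\beta_+$ be the smallest and largest values of $A$ and $B$ on that range. They are positive by (\ref{pos}) and (\ref{wave}). The comparison principle gives
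\begin{equation}
\beta_-\exp\left[\tfrac14C(e^{4\xi}-e^{4\xi_1})\right]\le A,\ B\le\beta_+ .
\label{squeeze}
\end{equation}
So $B=\partial\Phi/\partial\ln r$ has a positive lower bound as $r\to0$, locally uniformly in $v>0$. Hence $e^\Phi\to0$ at the singularity, which completes the proof of (iv).

We show in Appendix C that $A$ and $B$ converge to $\bar A$ and $\bar B$ at fixed $\xi_1$ as $v\to\infty$. Both $\bar A$ and $\bar B$ tend to $B_*$ as $\xi_1\to-\infty$. By (\ref{squeeze}), $B\to B_*$ as $v\to\infty$ and $\xi\to-\infty$. The end of the singularity near the boundary is thus governed by the exponents (\ref{exps}), whatever the shape of $P$.

\section{The Holographic Stress Tensor}

We use the covariant counterterms of \cite{ct}, in the form given in \cite{adnt}, with $8\pi G_5=4\pi^2/N^2$. The cutoff is placed at constant $z$ in (\ref{flat}). This surface is flat, so the curvature counterterms drop out. Its spatial extrinsic curvatures are $-\sqrt{1-s}$, in the convention of \cite{adnt}. Before the logarithmic subtraction, the energy density is
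\begin{equation}
\varepsilon_z=\frac{N^2}{4\pi^2z^4}\left[3\left(1-\sqrt{1-s}\right)-\frac{z^2(\partial_t\Phi)^2}{8\Omega^2(1-s)}\right].
\label{by}
\end{equation}

\subsection{Expansion near the boundary}

With $U=\Omega(1-s)$, the dilaton equation reads
\begin{equation}
\partial_z\left(z^{-3}U\partial_z\Phi\right)=2z^{-3}\partial_t\partial_z\Phi-3z^{-4}\partial_t\Phi .
\end{equation}
We integrate it towards $z=0$ from a small fixed value of $\rho$. By (\ref{reg}), the integration constant contributes $O(\rho^4)$ to $B$, uniformly in $t$.

Start from $\Phi=\varphi+O(\rho)$. Each iteration gains one power of $\rho$, and all estimates are preserved by $t\partial_t$. The first iteration gives $B=-z\dot\varphi+O(\rho^2)$, so that $s=\frac1{12}z^2\dot\varphi^2+O(\rho^3)$ and $U=1-\frac16z^2\dot\varphi^2+O(\rho^3)$. Two more iterations give
\begin{equation}
B=-z\dot\varphi-\tfrac12z^2\ddot\varphi-z^3\left(\tfrac16\dot\varphi^3-\tfrac14\dddot\varphi\right)+O(\rho^4\ln\rho).
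\end{equation}
Equation (\ref{mass}) is $z\partial_zm=-(1-s)B^2/6z^4$. It integrates to
\begin{equation}
m=\frac{\dot\varphi^2}{12z^2}+\frac{\dot\varphi\ddot\varphi}{6z}-\frac E{24}\ln\rho+\frac{m_0(t)+O(\rho\ln\rho)}{t^4},
\end{equation}
where $m_0$ is bounded and
\begin{equation}
E=\dot\varphi^4+\ddot\varphi^2-2\dot\varphi\dddot\varphi .
\end{equation}
The power divergences cancel in (\ref{by}), leaving
\begin{equation}
\frac{64\pi^2}{N^2}\,t^4\varepsilon_z=-t^4E\ln\rho+c_0(t)+O(\rho\ln\rho)
\label{ez}
\end{equation}
uniformly in $t$, with $c_0$ bounded. The logarithmic counterterm adds $(N^2/64\pi^2)E\ln(\mu z)$ to $\varepsilon_z$. The renormalized energy density is therefore
\begin{equation}
\varepsilon=\frac{N^2}{64\pi^2}\left[E\ln(\mu|t|)+\frac{c_0(t)}{t^4}\right].
\end{equation}

\subsection{The approach to the singularity}

For the self-similar solution, $t^4E=p^2(p^2-3)$ and $c_0$ is a constant, which we call $c(p)$. In this case (\ref{main}) holds with no error term.

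For the solutions of Section 4, the remark after (\ref{phiasym}) gives
\[
t^4E=p^2(p^2-3)+O(|t|^{1/2}).
\]
At fixed $\rho$, the left side of (\ref{ez}) converges to its self-similar value as $t\to0$, by (\ref{conv}), (\ref{mass}) and (\ref{phit}). The error in (\ref{ez}) is uniform in $t$, so $c_0(t)\to c(p)$. This proves (\ref{main}). The trace of the stress tensor is the local four-derivative Weyl anomaly, which is $O(t^{-4})$. The pressure is therefore $\frac13\varepsilon+O(t^{-4})$.

As a check, take the Kasner solution (\ref{kasner}) and put $j=\zeta/3|\sigma|$. Then $s=j^2$, and $rj\to1/2|t|$ at the boundary. The bracket in (\ref{by}) is
\[
3\left(1-\sqrt{1-j^2}\right)-\frac{3j^2}{2(1-j^2)}=-\frac98j^4+O(j^6).
\]
Hence $c(\sqrt3)=-\frac98$ and $\varepsilon=-9N^2/512\pi^2t^4$. This agrees with the value $\langle T^t_t\rangle=9N^2/512\pi^2t^4$ found in \cite{adnt} with a different cutoff surface.

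Finite counterterms which respect the shift symmetry of $\Phi$ change $c(p)$, but not the logarithm. In all such schemes, at fixed $\mu$, $\varepsilon\to+\infty$ for $p<\sqrt3$ and $\varepsilon\to-\infty$ for $p>\sqrt3$. The pure $t^{-4}$ behavior found in \cite{adnt} belongs to the one exponent that separates these cases.

These are statements about classical supergravity with planar symmetry. They describe the gauge theory while $Ne^\varphi\gg1$, a range which extends arbitrarily close to $t=0$ when $g_sN$ is large. They do not decide whether the theory can be evolved through $t=0$. They do show that, in this regime, starting from the vacuum and letting the coupling vanish more smoothly removes neither the crunch nor the growth of the stress tensor.

\appendix

\section{Two estimates}

\subsection{Comparison principle}

In the exterior, for $v\ge v_0$, suppose that
\begin{equation}
f'=\tfrac32(h-f)-c_1f+S_1,\qquad Lh=\tfrac32(f-h)-c_2h+S_2 ,
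\label{cmp}
\end{equation}
with continuous coefficients. If $S_1,S_2\ge0$, $f\ge0$ on $\xi=0$, and $h\ge0$ on $v=v_0$, then $f,h\ge0$.

To see this, integrate each equation along its own rays. This gives a Volterra system with nonnegative kernels and sources. Along both families of rays $\ln r$ increases at unit rate. On a compact rectangle the integral operator is therefore a contraction in the sup norm with weight $r^{-\Lambda}$, for large $\Lambda$. The Neumann series converges, and all its terms are nonnegative.

Applying this to $\Psi\pm f$ and $\Psi\pm h$ gives a bound for sources of either sign. We have $|f|,|h|\le\Psi$, provided $\Psi$ dominates the data and
\begin{equation}
\Psi'+c_1\Psi\ge|S_1|,\qquad L\Psi+c_2\Psi\ge|S_2| .
\end{equation}
The same proof works in the trapped region, with the vectors $-\partial_\xi$ and $-L$, data on $\xi=\xi_1$, and weight $r^\Lambda$.

\subsection{Red-shift estimate}

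On $-\ell\le\xi\le0$, for $v\ge v_0$, suppose that $m\ge0$ and
\begin{equation}
Dh+\left(4w-\tfrac32\alpha\right)h=S,\qquad|S|\le k\int_\xi^0|h|\,d\xi+S_0(v).
\end{equation}
Let $\Lambda=\max(\frac52,2k)$ and $H(v)=\sup_\xi e^{\Lambda\xi}|h|$. We claim that
\begin{equation}
H(v)\le e^{-2(v-v_0)}H(v_0)+\int_{v_0}^ve^{-2(v-u)}S_0(u)\,du .
\end{equation}
Indeed,
\[
D(e^{\Lambda\xi}h)=-\left[4w-\tfrac32\alpha+\Lambda(1-\alpha)\right]e^{\Lambda\xi}h+e^{\Lambda\xi}S .
\]
The bracket is at least $\frac52$, because $w\ge\max(\alpha,0)$ and $\alpha\le1$. The last term is at most $\frac12H+S_0$ in absolute value. Rays followed backwards stay in the strip, so the claim follows from Gronwall's inequality.

\section{Regularity at the boundary}

We prove (\ref{reg}) by commuting with the Kodama vector \cite{kodama},
\begin{equation}
K=\frac r{2w}(\partial_v-\partial_\xi)=\tfrac12r(1-s)(L-\partial_\xi)=\Omega^{-1}\partial_t .
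\end{equation}
Equations (\ref{rad}) and (\ref{mass}) give $Kr=0$ and
\begin{equation}
Ks=\tfrac1{12}r(1-s)^2(a^2-B^2),\qquad[\partial_\xi,K]=-\tfrac16B^2K,\qquad[L,K]=-\tfrac16a^2K .
\label{kod}
\end{equation}
Set $f_n=e^{\xi-nv}K^na$ and $h_n=e^{\xi-nv}K^nB$. We show by induction that these are bounded for $v,\xi\ge0$. The case $n=0$ is (\ref{ext}).

Assume the bound for all orders below $n$. The formula for $Ks$ then gives $|K^j\kappa|\le Ce^{jv-\xi}$ for $1\le j\le n$. Apply $K^n$ to (\ref{sym}) and use (\ref{kod}). The pair $(f_n,h_n)$ obeys (\ref{cmp}) with
\[
c_1=\kappa-1+\tfrac n6B^2,\qquad c_2=\kappa-1+\frac{n+1}\alpha+\tfrac n6a^2,\qquad|S_i|\le Ce^{-\xi}.
\]
The sources are polynomials in $e^{-\xi}$, $(1-s)^{\pm1}$ and the $f_j,h_j$ with $j<n$.

Next we bound the data. On $v=0$ we have $h_n=0$. On the horizon, $f_0=P$ and
\[
f_n=\frac1{2w_H}(\partial_v-\partial_\xi+n)f_{n-1}.
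\]
There $f_{n-1}'$ and $\partial_vh_j=Lh_j$ are given by (\ref{cmp}), and $dw_H/dv$ by (\ref{logistic}). By induction, $f_n$ on the horizon is a polynomial in $w_H^{\pm1}$, in $P$ and its derivatives, and in $h_0,\dots,h_{n-1}$. It is therefore bounded.

Take $\Psi=C_n(2-e^{-\xi})$. Then $\Psi'=C_ne^{-\xi}$ and $L\Psi+\Psi/\alpha\ge C_ne^{-\xi}$. For large $C_n$, Appendix A.1 gives $|f_n|,|h_n|\le2C_n$, which closes the induction.

Finally, $\partial_t=\Omega K$ and $\ln\Omega=-\int_0^zB^2dz/6z$. A bound on $\partial_t^jB$ for $j\le n$ allows us to differentiate this integral $n$ times. That controls $K^j\Omega$ for $j\le n$, and hence $\partial_t^{n+1}a$ and $\partial_t^{n+1}B$. Thus $|\partial_t^na|+|\partial_t^nB|\le C_ne^{nv-\xi}$ for all $n$, which is (\ref{reg}).

For the self-similar solution, the bounds on $f_n$ and $h_n$ follow directly from the bounds on $\xi$ derivatives in Section 3.

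\section{Convergence to the self-similar solution}

Let $\delta$ denote the difference from the self-similar solution at the same $\xi$. It is enough to consider $v\ge v_1$. On the horizon we then have $\delta Y=\delta\alpha=0$ and $\delta w,\delta s=O(e^{-4v})$.

In the exterior put $f=r\,\delta a$ and $h=r\,\delta B$. Subtracting the equations (\ref{sym}) gives (\ref{cmp}), with $c_1=c_2=\kappa-1\ge0$ and
\begin{equation}
S_1=-r\bar a\,\delta\kappa,\qquad S_2=-r\bar B\,\delta\kappa+r\bar B'\,\delta(\alpha^{-1}).
\end{equation}
Fix $V>v_1$. Let $G(\xi)$ be the maximum of $|f|$ and $|h|$ over $[v_1,V]\times[0,\xi]$. We integrate
\[
\delta s'=-\left(4+\tfrac16B^2\right)\delta s+\tfrac16(1-\bar s)(B+\bar B)\,\delta B,\qquad(\delta\ln\alpha)'=\delta\kappa
\]
outwards from the horizon. This gives
\[
|\delta\kappa|+|\delta(\alpha^{-1})|\le Ce^{-\xi}\left[e^{-4v}+e^{-v}(1-e^{-\xi})G\right].
\]
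Since $\bar a,\bar B,\bar B'$ are $O(e^{-\xi})$, we obtain
\[
|S_i|\le C_1e^{-\xi}\left[e^{-3v}+(1-e^{-\xi})G\right].
\]
The data are $f=0$ on $\xi=0$, and bounded $h$ on $v=v_1$. Take
\[
\Psi=C_0\left(3-e^{-\xi}-e^{-3v}\right)+C_1\int_0^\xi e^{-\xi}G\,d\xi .
\]
We have $L\xi=1-1/\alpha\ge1-e^{-\xi}$ and $Lv=1/\alpha\ge ce^{-\xi}$. So $\Psi$ meets the conditions of Appendix A.1 for large $C_0$. It follows that $G\le3C_0+C_1\int_0^\xi e^{-\xi}G\,d\xi$, and Gronwall's inequality gives $G\le3C_0e^{C_1}$. This bound is independent of $V$, which proves (\ref{conv}).

In the interior, on $-\ell\le\xi\le0$, the difference $h=\delta B$ obeys
\[
Dh+\left(4w-\tfrac32\alpha\right)h=\tfrac32\delta Y-\left(4\,\delta w-\tfrac32\delta\alpha\right)\bar B-\bar B'\,\delta\alpha .
\]
Both solutions are uniformly bounded on the strip. The radial equations therefore bound $\delta w$, $\delta\alpha$ and $\delta Y$ by $C_\ell\,(e^{-4v}+\int_\xi^0|h|\,d\xi)$. Appendix A.2 gives $h=O(e^{-2v})$ on the strip, and the same then holds for $\delta w$, $\delta\alpha$ and $\delta Y$.

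\end{document}
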